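# Degree 15 and a Sharp Threshold for Sampling Connected Partitions of Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of sampling a partition of a maximal plane graph into $k$ connected blocks, with weight $\lambda$ for each cut edge. Najt, DeFord and Solomon proved that uniform sampling with $k=2$ is intractable on maximal plane graphs of maximum degree 531. We lower this bound to 15, simultaneously for every fixed $k\ge2$ and every balance tolerance. We also show that the problem without balance constraints has a sharp computational threshold $\lambda_c\in[1/2,\,1/\sqrt{2+\sqrt2}\,]$, independent of $k$. Below $\lambda_c$ there is a polynomial time sampler, and above it there is none unless $\mathrm{RP}=\mathrm{NP}$. Exact balance removes the threshold: that problem is intractable for every $\lambda>0$, again at maximum degree 15.

## 1 Introduction

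A districting plan is commonly modeled as a partition of a planar graph into $k$ connected blocks of similar size. One way to assess a plan is to compare it with random plans. To favor short boundaries, these are often drawn with probability proportional to $\lambda^{|\mathrm{cut}|}$, where $|\mathrm{cut}|$ counts the edges between different blocks.

Najt, DeFord and Solomon [NDS] proved three kinds of intractability for this task:

- uniform 2-partitions of triangulations of maximum degree 531;
- uniform balanced 2-partitions of 2-connected plane graphs;
- weighted $k$-partitions of 2-connected planar graphs, for $\lambda\in(0,1]$.

The last two constructions use unbounded degrees and are not triangulations. The authors asked whether the results could be unified and strengthened [NDS, §6.3]. We give one construction that handles bounded degree, balance, weights and all $k$ together, and we show that its range of $\lambda$ is best possible up to a single point.

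**Overview and contributions.** Put $\lambda_{\rm hex}=1/\sqrt{2+\sqrt2}\approx0.5412$, and fix $k\ge2$.

- Intractability results:
  - For every $\lambda>\lambda_{\rm hex}$ and every balance tolerance, sampling is intractable on triangulations of maximum degree 15. This includes the uniform distribution (Theorem 2.17).
  - There is a constant $\lambda_c\in[1/2,\lambda_{\rm hex}]$ such that, for every $\lambda>\lambda_c$, the same holds with a degree bound depending only on $\lambda$ (Theorem 2.17).
  - Sampling exactly balanced partitions is intractable at maximum degree 15 for every $\lambda>0$. When $k\ge3$, this holds for every finite tolerance (Theorem 2.21).
- Positive results:
  - For every $\lambda<\lambda_c$, unconstrained partitions of all triangulations can be approximately sampled and counted in polynomial time (Theorem 3.2).

### 1.1 Related Work

The closest work is [NDS]. From it we take the strategy, due to Jerrum, Valiant and Vazirani [JVV], of concentrating a distribution on the solutions of an NP-complete problem. We also follow it in reducing degrees by inserting gadgets into an instance of [GJT]. The new feature is that probability is concentrated only at selected faces, and each selection adds at most three to any degree.

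Our two logical gadgets are duals of classical fragments going back to Tutte [Tut]. That only a few of their vertices need to be prescribed is familiar from work on cycles through specified vertices [Bau, ABHM].

Later work treats parameterized complexity [CKM], mixing times [FP, CLLV], and spanning tree distributions [CPT]. Deciding whether a planar graph has an exactly balanced connected partition is NP-hard for $k\ge3$ [DF] and for $k=2$ [WBHK]. Attaching large masses to force the blocks of a partition, as we do in §2.5, is a standard device in that subject. All of our instances have balanced partitions that are easy to find.

Computational thresholds are known for the hard-core model on general graphs of bounded degree [Wei, Sly]; see [GZ] for the planar case. We know of no earlier improvement of the bound 531, and no earlier threshold for connected partitions.

### 1.2 Basic Notation

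A *triangulation* is a simple maximal plane graph with at least four vertices. We write $|G|$ for the number of vertices, so a triangulation has fewer than $3|G|$ edges and fewer than $2|G|$ faces.

A *$k$-coloring* is any map $V(G)\to\{1,\dots,k\}$. It is *connected* if each nonempty color class induces a connected subgraph. Its *cut* is the set of edges whose ends have different colors, and its *weight* is $\lambda^{|\mathrm{cut}|}$. A face is *bichromatic* if it carries exactly two colors.

A *connected $k$-partition* is a connected coloring that uses all $k$ colors. It is *$\epsilon$-balanced* if no block is more than $1+\epsilon$ times as large as another. The value $\epsilon=\infty$ imposes no constraint. Throughout, $k$, $\lambda$ and $\epsilon$ are fixed, and $\lambda$ and any finite $\epsilon$ are rational.

> **Sample$(k,\lambda,\epsilon)$**
>
> Input: A triangulation that has an $\epsilon$-balanced connected $k$-partition.
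>
> Output: Such a partition, drawn with probability proportional to its weight.

The cut of a connected 2-partition is called a *bond*. We use two standard facts.

- **Duality** [NDS, §2.6.1]. In a connected plane graph, bonds are dual to simple cycles. The cut of a connected $k$-partition determines the unordered partition, and is dual to a bridgeless subgraph of circuit rank $k-1$.
- **$st$-orderings** [LEC]. The vertices of a 2-connected graph can be ordered so that every initial segment and every final segment induces a connected subgraph.

## 2 Sampling Intractability

We begin with an operation for combining triangulations (§2.1) and an NP-complete problem suited to it (§2.2). We then define $\lambda_c$ (§2.3) and prove intractability above it (§2.4). Finally, we treat balanced partitions for small $\lambda$ (§2.5).

### 2.1 Preliminaries

**Definition 2.1** (Intractability, following [NDS]). A sampling problem is *intractable* on a class of inputs if the following holds for every $\alpha<1$: a polynomial time sampler with total variation error at most $\alpha$ on that class would imply $\mathrm{RP}=\mathrm{NP}$.

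**Lemma 2.2** (Separation). *Consider a coloring of a triangulation.*

*(a) If it is connected and some cycle is monochromatic, then each other color occurs on at most one side of that cycle.*

*(b) Fix a 3-cycle. The coloring is connected if and only if its restrictions to the two closed sides are connected and every color used on both sides occurs on the 3-cycle.*

*Proof.* A path between the two sides of a cycle meets the cycle. For (b), note also that a monochromatic path that leaves one side and returns can be shortcut along the 3-cycle. ∎

**Definition 2.3** (Join). Let $G$ and $H$ be disjoint triangulations. Let $(s_1,s_2,s_3)$ be an ordered face of $G$, called the *slot*, and let $(r_1,r_2,r_3)$ be an ordered face of $H$, called the *root*. To *join* $H$ to the slot, add the six edges $s_ir_j$ with $j\le i$.

The result is a triangulation in which the slot and root are replaced by the faces
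$$s_1s_2r_1,\quad s_1s_3r_1,\quad s_2s_3r_2,\quad s_2r_1r_2,\quad s_3r_1r_3,\quad s_3r_2r_3.$$
The degree of $s_i$ increases by $i$, and that of $r_j$ increases by $4-j$.

**Lemma 2.4** (Colorings of a join).

*(a) A connected coloring of the join restricts to connected colorings of $G$ and $H$. A color used in both occurs on the slot and on the root.*

*(b) A connected coloring of $G$ with bichromatic slot extends to a connected coloring of the join by any of the following colorings of $H$:*

- *a connected coloring in the two colors of the slot, with bichromatic root, in which $r_1$ and $s_3$ differ;*
- *a constant coloring, whose color occurs on the slot or nowhere in $G$.*

*Proof.* Part (a) follows from Lemma 2.2(b). Part (b) holds because $s_3$ is adjacent to the whole root and $r_1$ is adjacent to the whole slot. ∎

**Definition 2.5** (Rack). The *rack with $q$ slots* has vertices $1,\dots,5q$, with $i$ adjacent to $j$ when $0<|i-j|\le3$. Its slots are $(5j-4,\,5j-3,\,5j-1)$ for $1\le j\le q$.

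A rack is a triangulation, built by placing each vertex $i+3$ in the face $(i,i+1,i+2)$. Its slots are pairwise disjoint faces. Its degrees are at most 6, and hence at most 9 after joins at its slots. The *alternating coloring*, by parity, is connected and makes every slot bichromatic.

**Lemma 2.6** (Few exceptions). *Consider a connected $k$-coloring.*

*(a) In a triangulation, at most $2\binom k3$ faces carry three colors.*

*(b) Suppose rooted triangulations $Y_1,\dots,Y_q$ are joined to distinct slots of a triangulation $F$. Then all but at most $k^3$ of them are* ordinary, *meaning that they are monochromatic or use exactly two colors, both of which occur on the root.*

*Proof.* (a) Suppose three faces carry the same three colors. Add a vertex inside each face and contract the three color classes. This gives a planar graph containing $K_{3,3}$, which is impossible.

(b) At most $k$ of the $Y_j$ contain a color used nowhere else. By (a) applied to $F$, at most $2\binom k3$ are joined to a slot with three colors. The others are ordinary by Lemma 2.4(a). ∎

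### 2.2 The corresponding NP-complete problem

**Definition 2.7** (Marks, loads and solutions). A *marked triangulation* is a triangulation with a set of distinct ordered faces, called *marks*. The *load* of a vertex is its degree plus the sum of its positions (1, 2 or 3) in the marks containing it. A *solution* is a connected 2-coloring in which every mark is bichromatic.

Thus the load of a vertex is the degree it would have after a join at every mark.

> **MarkedBond**
>
> Input: A marked triangulation in which all loads are at most 15.
>
> Output: YES if it has a solution, and NO otherwise.

A *gadget* is a marked triangulation with an unmarked outer face. It is *inserted* into a face by identifying the two triangles. The *cost* at an outer vertex is the resulting increase in its load.

**Lemma 2.8** (Inequality gadget). *There is a gadget with outer face $(a,b,c)$, costs $(6,7,3)$ and interior loads at most 14, such that a bichromatic coloring of the outer face extends to a solution if and only if $a$ and $b$ differ.*

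*Proof.* The interior vertices are $q,s,t,x,y,z,h$. The marks are
$$(b,a,q),\ (a,s,x),\ (b,z,y),\ (b,z,t),\ (c,x,y),\ (s,x,h),\ (t,z,h),\ (y,z,h),\ (s,t,q).$$
The other interior faces are $aqs$, $acx$, $bcy$, $bqt$, $hxy$ and $hst$. To draw the gadget, start from a wheel with hub $h$ and rim $s,t,z,y,x$, and attach $q$ to $s$ and $t$. Then connect $a$ to $q,s,x$, connect $b$ to $q,t,z,y$, and connect $c$ to $x,y$.

The loads of $q,s,t,x,y,z,h$ are $10,9,11,12,12,12,14$. The costs at $a,b,c$ are $3+3$, $4+3$ and $2+1$.

Suppose $a$ is red and $b$ is blue. If $c$ is red, the red set $\{a,c,q,s,h,z\}$ gives a solution. If $c$ is blue, the red set $\{a,q,x,h,z\}$ does.

Now suppose a solution has $a,b$ red and $c$ blue. The mark $baq$ makes $q$ blue. Both $q$ and $c$ need a blue neighbor, so the marks $stq$ and $cxy$ show that exactly one of $s,t$ and exactly one of $x,y$ is blue. By the mark $asx$, at least one of $s,x$ is blue. There are three cases.

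- *Both $s$ and $x$ are blue.* The mark $sxh$ makes $h$ red, so all four neighbors $b,t,h,y$ of $z$ are red. The marks make $z$ blue, and it is cut off from $q$.
- *The blue ones are $s$ and $y$.* The set $\{q,s\}$ can reach $c$ only through $h$, so $h$ is blue. Then $bzt$ forces $z$ to be blue, while $yzh$ forces it to be red.
- *The blue ones are $t$ and $x$.* The set $\{c,x\}$ can reach $q$ only through $h$, so $h$ is blue. Then $bzy$ forces $z$ to be blue, while $tzh$ forces it to be red.

Each case is a contradiction. ∎

**Lemma 2.9** (Equality gadget). *There is a gadget with outer face $(u,v,c)$, costs $(4,4,9)$ and interior loads at most 15, such that a bichromatic coloring of the outer face extends to a solution if and only if $u$ and $v$ agree.*

*Proof.* Take the bipyramid with poles $c,o$ and equatorial cycle $u,p_1,p_2,p_3,v$. Mark
$$(u,p_1,c),\ (u,p_1,o),\ (c,p_2,p_3),\ (o,p_3,p_2),\ (v,c,p_3),\ (v,o,p_3).$$
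These are the six faces on the edges $up_1$, $p_2p_3$ and $p_3v$. Insert an inequality gadget into the face $(p_2,p_1,o)$, with costs $6,7,3$ in that order. The loads are
$$p_1:\ 4+4+7,\qquad p_2:\ 4+5+6,\qquad p_3:\ 4+11,\qquad o:\ 5+6+3.$$
The costs at $u,v,c$ are $2+2$, $2+2$ and $3+6$.

If $u,v$ are red and $c$ is blue, color $p_2,p_3$ red and $o,p_1$ blue. This extends to a solution by Lemmas 2.8 and 2.2(b).

Now suppose $u$ and $v$ differ in some solution. The triangle $p_2p_1o$ has marks on both sides, so it is bichromatic by Lemma 2.2(a). Hence $p_1$ and $p_2$ differ.

If the poles differ, the marks force $up_1$, $p_2p_3$ and $p_3v$ to be cut. Then all five edges of the equator are cut, which is impossible.

If both poles are red, say, then the blue vertices of the bipyramid form an arc of the equator. This arc is bounded by the cut edges $p_1p_2$ and $vu$. So either $\{u,p_1\}$ or $\{p_2,p_3,v\}$ is red, and some mark is monochromatic. ∎

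**Theorem 2.10.** *MarkedBond is NP-complete.*

*Proof.* Membership in NP is clear. Hamiltonicity of 3-connected cubic planar graphs is NP-complete [GJT]. By duality, it is NP-complete to decide whether a triangulation $T_0$ has a connected 2-coloring with every face bichromatic. We construct an equivalent marked triangulation $T$.

*Construction.* Each vertex of $T_0$ lies on at least three faces, and each face has three vertices. By Hall's theorem, we can assign to the vertices $u$ distinct incident faces $\phi(u)$.

1. Let $e_1,\dots,e_d$ be the edges at $u$ in cyclic order, with $\phi(u)$ between $e_d$ and $e_1$. Replace $u$ by a path $u_1,\dots,u_{2d-1}$, and attach $e_i$ to $u_{2i-1}$. Draw these edges on one side of the path, so that its other side borders $\phi(u)$. After doing this for every $u$, each face $F$ of $T_0$ is bounded by a cycle $C_F$. This cycle consists of three original edges and three subpaths, called its *sides*. Every side has three vertices, except the side of $u$ in $\phi(u)$.

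2. Put $m=2d-2$. Inside $\phi(u)$, add a cycle $c_1,\dots,c_m$ with $c_i$ adjacent to $u_i$ and $u_{i+1}$. Triangulate this cycle by the zigzag of chords $c_mc_2,\ c_2c_{m-1},\ c_{m-1}c_3,\dots$. Insert an equality gadget into each face $(u_i,u_{i+1},c_i)$. In what remains of $\phi(u)$, the side of $u$ is now $u_1,c_1,c_m,u_{2d-1}$.

3. The *pivot* of a side is its middle vertex, or $c_1$ for the sides made in step 2. In each face $uvw$, the three pivots divide the boundary into three arcs, each containing one original edge. Add a triangle $x_{uv}x_{vw}x_{wu}$, and connect each of its vertices to all vertices of the corresponding arc, including both pivots. Mark this triangle, in any order.

*Loads.* Step 3 gives two new edges to each pivot, and one to every other vertex on the boundary of the face. The loads are therefore bounded as follows.

| Vertex | Degree outside gadgets | Gadgets and marks |
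|---|---|---|
| $u_i$ with $i$ odd | $\le 2+2+1+2=7$ | $\le 8$ |
| $u_i$ with $i$ even | $2+2+2=6$ | $8$ |
| $c_1$ | $4+2=6$ | $9$ |
| $c_m$ | $5+1=6$ | $9$ |
| other $c_i$ | $\le 6$ | $9$ |
| $x_{uv}$ | $\le 7$ | $\le 3$ |

Together with Lemma 2.9, this shows that all loads are at most 15.

*From $T$ to $T_0$.* Take a solution of $T$. The outer triangle of each equality gadget has marks on both sides, so it is bichromatic. By Lemma 2.9, each path from step 1 is monochromatic, and this defines a coloring of $T_0$. Each cycle $C_F$ also has marks on both sides, so every face of $T_0$ is bichromatic.

Consider a monochromatic path in $T$ and its successive visits to the vertices created in step 1. Two successive visits lie on a common $C_F$, so they correspond to equal or adjacent vertices of $T_0$. The coloring of $T_0$ is therefore connected.

*From $T_0$ to $T$.* Given a suitable coloring of $T_0$, give the path of $u$ the color of $u$, and give its vertices $c_i$ the opposite color. Name the vertices of each face $u,v,w$ so that $u$ and $v$ differ, and so that the face is $\phi(u)$ if it was assigned to a vertex. Color $x_{uv}$ and $x_{vw}$ like $v$, and color $x_{wu}$ like $u$.

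The marks from step 3 are now bichromatic. Each of their vertices is adjacent to a path of its own color. In $\phi(u)$, the cycle $c_1,\dots,c_m$ is attached to its color class through the edge $c_1x_{uv}$. So the coloring is connected, and it extends over the gadgets by Lemmas 2.9 and 2.2(b). ∎

We will use the following form of the lucky guess lemma of [NDS].

**Lemma 2.11.** *Suppose each MarkedBond instance $T$ can be converted in polynomial time into a valid input $G$ for a sampling problem, with $G$ containing specified copies of $T$. Suppose that, if $T$ has a solution, a sample restricts to a solution on some copy with probability $1-o(1)$ as $|T|\to\infty$. Then the problem is intractable on these inputs.*

*Proof.* Run a sampler with error $\alpha<1$, and accept if some copy carries a solution in some pair of colors. This never accepts a NO instance. It accepts large YES instances with probability at least $(1-\alpha)/2$. Small instances are decided by exhaustive search. ∎

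### 2.3 The threshold $\lambda_c$

**Definition 2.12** (Root weight and threshold). For a rooted triangulation $H$, let $W_\lambda(H)$ be the total weight of its connected red–blue colorings in which the root is bichromatic and $r_1$ is red. Put
$$W^*(\lambda)=\sup_H W_\lambda(H),\qquad \lambda_c=\sup\{\lambda>0: W^*(\lambda)<\infty\}.$$

Since $W^*$ is nondecreasing, it is finite below $\lambda_c$ and infinite above it.

A *disk* is a 2-connected simple plane graph whose bounded faces are triangles. To form the *double* of a disk $K$ with boundary cycle $p_1,\dots,p_r$, take a second copy with boundary $p'_1,\dots,p'_r$. Add the edges $p_ip'_i$ and $p_ip'_{i+1}$, with indices modulo $r$. The double is a triangulation, and each boundary degree has increased by two.

**Lemma 2.13** (Doubling). *Let $e,e'$ be distinct boundary edges of a disk $K$. Let $\Gamma$ be the sum of $\lambda^{|J|}$ over the bonds $J$ of $K$ containing both. Root the double $\widehat K$ at the new face containing $e$. Then $W_\lambda(\widehat K)\ge\lambda^2\Gamma^2$.*

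*Proof.* By planarity, a bond contains zero or two boundary edges. The bonds counted by $\Gamma$ therefore all induce the same boundary coloring, up to exchanging colors. Any two of them, placed on the two copies with equal boundary colorings, give a connected coloring of $\widehat K$. Its root is bichromatic, and exactly two of the added edges are cut. ∎

**Proposition 2.14.** *We have $1/2\le\lambda_c\le\lambda_{\rm hex}$. If $\lambda>\lambda_{\rm hex}$, then $W_\lambda$ is unbounded on rooted triangulations of maximum degree 6.*

*Proof.* By duality, $W_\lambda(H)$ is a sum over the cycles through one vertex of a cubic graph. At most $3\cdot2^{\ell-1}$ of these have length $\ell$, so $W^*(\lambda)<\infty$ for $\lambda<1/2$.

For the rest, take an infinite strip of $h\ge2$ rows of the triangular lattice and an edge $e$ on its lower side. Let $b_{h,\ell}$ count the self-avoiding paths of $\ell$ triangles in the strip that enter through $e$ and leave through the upper side. Duminil-Copin and Smirnov [DCS, Remark 2] proved that, for an absolute constant $c>0$,
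$$\sum_\ell b_{h,\ell}\,\lambda_{\rm hex}^\ell\ge c/h.$$
These paths have $\ell\ge h$, and $\sum_{\ell\ge h}\ell^{-3}<1/h$. So some $\ell\ge h$ satisfies $b_{h,\ell}\ge c\,\ell^{-3}\lambda_{\rm hex}^{-\ell}$. At least a fraction $1/(2\ell+1)$ of the paths of this length leave through the same edge $e'$.

Let $K$ be a lattice parallelogram that spans the strip and contains these paths. Each path gives a different bond of $K$, with $\ell+1$ edges including $e$ and $e'$. Thus
$$\Gamma\ge\frac{c\lambda\,(\lambda/\lambda_{\rm hex})^\ell}{\ell^3(2\ell+1)},$$
which tends to infinity with $h$ when $\lambda>\lambda_{\rm hex}$. The double of $K$ has maximum degree 6, so Lemma 2.13 completes the proof. ∎

The uniform case does not need [DCS]. Take a rack with $q$ slots, root it at the last slot, and place a new vertex in each of the others. This triangulation has maximum degree at most 7 and $W_1\ge2^{q-1}$, which suffices below.

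### 2.4 Intractability above the threshold

Fix $\lambda>\lambda_c$ and put $\Lambda=\max(\lambda,1/\lambda)$. Choose once and for all a rooted triangulation $S$ with $W_\lambda(S)\ge2\Lambda^{36}$. In this section, $C$ denotes constants depending only on $k$, $\lambda$ and $S$.

Let $T$ be a MarkedBond instance with $n$ vertices and marks $M_0,\dots,M_m$, where $1\le m<2n$. We build three triangulations.

- **$X$.** Take a rack with $n^2+1$ slots. Join a copy of $S$ to each slot but the last, which becomes the root.
- **$Y$.** Join a copy of $X$ to each of $M_1,\dots,M_m$. The root of $Y$ is $M_0$ in reverse order.
- **$G$.** Put $R=|Y|=O(n^3)$ and $q=kR$. Join a copy of $Y$ to every slot of a rack with $q$ slots. We call this rack the *frame*.

The degree in $G$ of a vertex of $T$ equals its load. So $G$ has maximum degree at most $\max(15,\Delta(S)+3)$, where $\Delta$ denotes maximum degree.

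Write $W_\lambda(Y)=A+B$, where $A$ is the contribution of the colorings that restrict to a solution of $T$.

**Lemma 2.15** (Concentration in one copy). *If $T$ has a solution, then $(B+1)/A\le C^n2^{-n^2}$.*

*Proof.* Put $w=W_\lambda(X)$. Color the rack of $X$ alternately and extend over the copies of $S$ by Lemma 2.4(b), exchanging colors where necessary. There are at most $15(n^2+1)+6n^2\le36n^2$ edges outside the copies of $S$. Hence
$$w\ge\bigl(\Lambda^{-36}W_\lambda(S)\bigr)^{n^2}\ge2^{n^2}.$$
In $Y$, there are at most $3n+6m\le15n$ edges outside the copies of $X$. Extending one solution of $T$ in the same way gives $A\ge\Lambda^{-15n}w^m$.

A coloring counted by $B$ uses both colors on $T$ and makes some $M_i$ with $i\ge1$ monochromatic. By Lemma 2.4(a), the copy of $X$ at $M_i$ is constant, in the color of $M_i$. Every other copy is constant or has a bichromatic root, so its possible colorings have total weight at most $2+2w\le4w$. Therefore
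$$B\le2^n\Lambda^{15n}(4w)^{m-1}.$$
Dividing by the lower bound on $A$ proves the lemma. ∎

**Lemma 2.16** (Probability concentration). *The graph $G$ always has an exactly balanced connected $k$-partition. Suppose $T$ has a solution and $n$ is large. Then, for every $\epsilon\in[0,\infty]$, a sample from* Sample$(k,\lambda,\epsilon)$ *on $G$ restricts to a solution on some copy of $T$ with probability at least $1-2^{-q}$.*

*Proof.* Divide the $k$ colors into groups of size two or three. To a group of size $g$, assign $5gR$ consecutive vertices of the frame, and color them periodically with its colors. Every color class is connected and has $5R$ vertices, and every slot is bichromatic.

Since $5$ is coprime to $g$, the slots of a group run cyclically through its color patterns. Each color is therefore the color of $s_3$ in exactly $R$ slots, and the other color in exactly $R$ slots. Giving each copy of $Y$ the color of its $s_3$ proves the first claim.

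For the second claim, choose $a$ so that the colorings counted by $A$ with exactly $a$ red vertices have weight at least $A/R$. Put any such coloring on each copy of $Y$, renaming blue as the color of $s_3$ and red as the other color of the slot. By Lemma 2.4(b), the result is connected. Every color has $5R+Ra+R(|Y|-a)$ vertices, so it is exactly balanced. At most $21q$ edges lie outside the copies of $Y$. The exactly balanced partitions thus have total weight at least
$$\Lambda^{-21q}(A/R)^q. \tag{1}$$

Next consider all connected $k$-colorings in which no copy of $T$ carries a solution. The possible colorings of an ordinary copy of $Y$ have total weight at most $k^2(B+1)$. Those of any other copy have total weight at most $(k\Lambda^3)^R$, and Lemma 2.6 allows at most $k^3$ such copies. Summing over the coloring of the frame and the set of exceptional copies bounds the total weight by
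$$(k^5\Lambda^{21})^q\cdot2^q\cdot(k\Lambda^3)^{k^3R}\cdot\bigl(k^2(B+1)\bigr)^q\le\bigl(C(B+1)\bigr)^q. \tag{2}$$
Here we used $k^3R=k^2q$.

The failure probability is at most the ratio of (2) to (1), which is at most $\bigl(CR(B+1)/A\bigr)^q$. By Lemma 2.15 and $R=O(n^3)$, this is at most $2^{-q}$ for large $n$. ∎

We can now prove the main result.

**Theorem 2.17.** *Fix $k\ge2$ and $\epsilon\in[0,\infty]$.*

*(a) If $\lambda>\lambda_{\rm hex}$, and in particular if $\lambda=1$, then* Sample$(k,\lambda,\epsilon)$ *is intractable on triangulations of maximum degree at most 15.*

*(b) If $\lambda>\lambda_c$, it is intractable on triangulations of maximum degree at most some constant $D(\lambda)$.*

*Proof.* Lemmas 2.16 and 2.11 give (b), with $D(\lambda)=\max(15,\Delta(S)+3)$. For (a), Proposition 2.14 lets us choose $S$ with $\Delta(S)\le6$. ∎

### 2.5 Intractability of sampling balanced partitions for small $\lambda$

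When $\lambda$ is small, long boundaries are unlikely, and we use the balance constraint to make the marks bichromatic. This requires large pieces that are expensive to split. Put $\lambda_0=0.55>\lambda_{\rm hex}$. The next lemma uses Proposition 3.1, whose proof does not depend on this section.

**Lemma 2.18** (Bulbs). *For every large $\nu$, one can construct in time polynomial in $\nu$ a rooted triangulation with $\nu$ vertices, called a* bulb, *with the following properties.*

*(a) Its degrees are at most 13, and at most 12 on the root.*

*(b) In any coloring with at most $L$ cut edges, one color covers all but $O(L^2)$ vertices.*

*(c) At parameter $\lambda_0$, its connected $k$-colorings have total weight at most $\nu^{O(1)}$.*

*Proof.* Let $\ell$ be maximal with $6\ell^2-4\le\nu$. Let $K$ be the double of a rhombus of the triangular lattice with $\ell\times\ell$ vertices. To *stack* a face is to add a vertex adjacent to its three corners. Stack every face of $K$, obtaining $6\ell^2-4$ vertices and maximum degree 12.

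The resulting graph has $\Omega(\ell^2)$ pairwise disjoint faces, and we need only $O(\ell)$ more vertices. Stack that many of these faces, and use another of them as the root. This proves (a).

Part (b) is trivial if $L\ge\ell$, so assume $L<\ell$. In each rhombus, at most $L$ rows and $L$ columns contain cut edges. All other rows and columns share one color, which therefore misses at most $L^2$ vertices of that rhombus. Some row has no cut edge in either rhombus, nor in the edge $p_ip_i'$ at its left end. So this color is the same in both. A stacked vertex of another color is incident to a cut edge or adjacent to one of the at most $2L^2$ missed vertices. This proves (b).

For (c), fix the restriction $\sigma$ of the coloring to $K$, which is connected. A color absent from $K$ is confined to one face of $K$. So at most $k$ faces contain such a color, and there are polynomially many ways to choose these faces and color their interiors.

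In the other faces, each stacked vertex takes a color of its surrounding triangle, by Lemma 2.2(b). Summing over its color gives a factor $1$, $\lambda_0+\lambda_0^2$ or $3\lambda_0^2$, according as that triangle has one, two or three colors. All three factors are at most 1. We sum out the second round of stacked vertices first, and then the first round.

If $n_j$ faces of $K$ carry $j$ colors, then $2|\mathrm{cut}(\sigma)|=2n_2+3n_3$. By Lemma 2.6(a), at least $|\mathrm{cut}(\sigma)|-k^3$ faces contribute the factor $\lambda_0+\lambda_0^2$. The total weight is therefore at most
$$\nu^{O(1)}\sum_\sigma(\lambda_0^2+\lambda_0^3)^{|\mathrm{cut}(\sigma)|}.$$
Since $\lambda_0^2+\lambda_0^3<1/2\le\lambda_c$, Proposition 3.1 bounds the sum by a polynomial. ∎

The substitution $\lambda\mapsto\lambda^2+\lambda^3$ is the Fisher transformation of the dual graph; see [GL].

Now fix $\lambda<\lambda_0$ and $\epsilon<\infty$, with $k\ge3$ or $\epsilon=0$. Let $T$ have marks $M_0,\dots,M_m$. We construct $G$ in three steps.

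1. Join to each of $M_1,\dots,M_m$ a *small rack* with three slots, using one of its slots as the root. Root the result at $M_0$ reversed. Join $2k^3$ copies of it to the first $2k^3$ slots of a frame with $2k^3+2k$ slots. Call this graph the *base*. It has an even number $n_0$ of vertices and contains $t=2k^3m$ small racks.

2. Put $\omega=n_0^6$. Join to each small rack a *light* bulb with $t\omega$ vertices and a *heavy* bulb with $(t+1)\omega$ vertices. Join one more light bulb to the frame. The light bulbs have total size $M=t(t+1)\omega$, and so do the heavy bulbs.

3. Put $\mu=M+n_0/2$. Join $k-2$ *giant* bulbs to the frame, each with $\lfloor(1+\epsilon)\mu\rfloor$ vertices.

The graph $G$ has polynomial size, maximum degree at most 15, and at most $n_0$ bulbs. It is a valid input: make each giant a block, and bisect the remaining triangulation using an $st$-ordering.

**Lemma 2.19** (Samples have short cuts). *If $T$ has a solution, a sample from* Sample$(k,\lambda,\epsilon)$ *on $G$ has at most $n_0^2$ cut edges with probability $1-o(1)$.*

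*Proof.* Extend a solution over the small racks using alternating colorings. Color the frame alternately. On each copy, use the extended solution or its opposite, as Lemma 2.4(b) requires. Each is used $k^3$ times, so exactly half of the base is red.

Color the light bulbs red and the heavy bulbs blue, and give each giant a new color. This is an $\epsilon$-balanced connected partition with at most $9n_0$ cut edges, so its weight is at least $\lambda^{9n_0}$.

By Lemmas 2.4(a) and 2.18(c), the connected $k$-colorings of $G$ have total weight $e^{O(n_0\log n_0)}$ at parameter $\lambda_0$. The probability of more than $n_0^2$ cut edges is thus at most
$$\lambda^{-9n_0}\,(\lambda/\lambda_0)^{n_0^2}\,e^{O(n_0\log n_0)}=o(1).\qquad∎$$

**Lemma 2.20** (Short cuts give solutions). *For large $n_0$, every $\epsilon$-balanced connected $k$-partition of $G$ with at most $n_0^2$ cut edges restricts to a solution on some copy of $T$.*

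*Proof.* Assign each bulb to the color given by Lemma 2.18(b). Let $D_i$ be the total size of the bulbs assigned to color $i$. Block $i$ then has size $D_i+O(n_0^5)=D_i+o(\omega)$.

Every block has size at least $M-o(\omega)$. If $\epsilon=0$, this holds because all blocks have size $\mu$. If $k\ge3$, it follows from balance, because the color of a giant covers at least $(1+\epsilon)\mu-o(\omega)$ vertices.

At least two colors are assigned no giant. For these colors, $D_i$ is a multiple of $\omega$, and hence $D_i\ge M$. The light and heavy bulbs have total size $2M$, so these two colors receive exactly $M$ each.

If one of them receives $a$ light and $b$ heavy bulbs, then $at+b(t+1)=t(t+1)$ with $0\le b\le t$. Reducing modulo $t$ gives $b\in\{0,t\}$. So one color, say red, receives all light bulbs, and the other, blue, receives all heavy bulbs.

Each small rack together with its bulbs now contains red and blue, and so does the rest of $G$. By Lemma 2.4(a), both colors occur on $M_1,\dots,M_m$ in every copy. By Lemma 2.6(b), one of the $2k^3$ copies, taken with its bulbs, is ordinary. It uses only red and blue, and both occur on $M_0$. Its restriction to $T$ is a solution. ∎

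**Theorem 2.21.** *Fix $\lambda>0$, $k\ge2$ and $\epsilon<\infty$, and suppose that $k\ge3$ or $\epsilon=0$. Then* Sample$(k,\lambda,\epsilon)$ *is intractable on triangulations of maximum degree at most 15.*

*Proof.* For $\lambda<\lambda_0$, combine Lemmas 2.19, 2.20 and 2.11. For $\lambda\ge\lambda_0$, apply Theorem 2.17(a). ∎

## 3 Positive Results

In this section we show that the range in Theorem 2.17(b) cannot be extended below $\lambda_c$ when $\epsilon=\infty$, unless $\mathrm{RP}=\mathrm{NP}$. We first bound the total weight of all partitions. This implies that typical cuts are short enough to enumerate.

### 3.1 A polynomial bound on the total weight

Let $Z_k(G)$ be the total weight of the unordered connected $k$-partitions of $G$.

**Proposition 3.1.** *Fix $k\ge1$ and $\lambda<\lambda_c$. Every triangulation $G$ with $n$ vertices satisfies $Z_k(G)\le n^{O(1)}$.*

*Proof.* We have $Z_1(G)=1$. Every 2-partition has a bichromatic face, so $Z_2(G)\le2nW^*(\lambda)$.

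We next claim that, if $G[U]$ and $G-U$ are both nonempty and connected, then
$$Z_2(G[U])=O(n^2). \tag{3}$$
Draw $G$ with a vertex of $G-U$ on the outer face. No cycle of $G[U]$ then encloses a vertex outside $U$. Hence each 2-connected component $K$ of $G[U]$ consists of everything on and inside its outer cycle, and is a disk. A bond of $G[U]$ is either a bridge or a bond of one such $K$. There are three contributions.

- Bridges contribute at most $n\lambda$.
- A bond of $K$ containing no boundary edge cuts off a set in the interior of $K$, so it is also a bond of $G$. Such bonds contribute at most $Z_2(G)$ in total.
- By Lemma 2.13, the bonds of $K$ containing a given pair of boundary edges contribute at most $\lambda^{-1}\sqrt{W^*(\lambda)}$. There are $O(n^2)$ pairs in total.

This proves (3).

Now let $k\ge3$ and argue by induction. For a connected $k$-partition, let $Q$ be the adjacency graph of its blocks.

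Suppose $Q$ has a cut vertex $V_0$. Divide the other blocks into two nonempty families with no edges between them. Merging $V_0$ with either family gives a connected partition with between $2$ and $k-1$ blocks. The original cut is the disjoint union of the two resulting cuts. Partitions of this type therefore contribute at most $(Z_2(G)+\dots+Z_{k-1}(G))^2$.

Otherwise $Q$ is 2-connected. Merge the first two blocks in an $st$-ordering of $Q$. This gives a connected $(k-1)$-partition in which the merged block $U$ has connected complement. The original partition is recovered by splitting $U$, and the weights multiply. By (3), partitions of this type contribute $O(n^2)\,Z_{k-1}(G)$.

Both contributions are polynomial in $n$. ∎

### 3.2 Sampling below the threshold

**Theorem 3.2.** *Fix $k\ge2$ and $\lambda<\lambda_c$. Given a triangulation $G$ with $n\ge k$ vertices and $\delta\in(0,1)$, one can do the following in time polynomial in $n$ and $1/\delta$:*

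- *solve* Sample$(k,\lambda,\infty)$ *with total variation error at most $\delta$;*
- *deterministically compute $Z_k(G)$ with relative error at most $\delta$.*

*Proof.* The $j$-th smallest degree in $G$ is at most $6n/(n-j+1)\le6j$. Delete all edges at the $k-1$ vertices of smallest degree. The components form a connected partition with at least $k$ blocks and at most $6k^2$ cut edges. Merging adjacent blocks until $k$ remain, and using $\lambda<1$, gives $Z_k(G)\ge\lambda^{6k^2}$.

Fix $\lambda'\in(\lambda,\lambda_c)$. By Proposition 3.1 applied at $\lambda'$, the partitions with more than $L$ cut edges have total weight at most $(\lambda/\lambda')^Ln^{O(1)}$. For some $L=O(\log(n/\delta))$, this is at most a fraction $\delta/2$ of $Z_k(G)$.

By duality, each remaining cut corresponds to a subgraph of the cubic dual with at most $L$ edges and at most $k-1$ components. Each component is traced by a walk of length at most $2L$. We can therefore list and test all candidates in time $(n\,3^{2L})^{O(k)}$, which is polynomial in $n$ and $1/\delta$.

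Summing the weights of the valid partitions approximates $Z_k(G)$. To sample, draw one of them in proportion to its weight, with rounding error at most $\delta/2$, and order its blocks at random. ∎

## 4 Conclusions

### 4.1 Summary

Uniformly sampling connected $k$-partitions is intractable on triangulations of maximum degree 15, with or without balance. For unconstrained weighted partitions of triangulations, one constant $\lambda_c$ separates the tractable and intractable ranges for all $k\ge2$.

Exact balance makes the problem intractable on both sides of $\lambda_c$. The samples in Lemma 2.19 have at most $|G|^{1/3}$ cut edges. So intractability does not require the very long boundaries used in [NDS], which bears on a question about shorter boundaries raised in [NDS, §6.3].

### 4.2 Open questions

- Is $\lambda_c=\lambda_{\rm hex}$? We have proved only $1/2\le\lambda_c\le\lambda_{\rm hex}$. Equality would make the threshold sharp already at maximum degree 15.
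- What is the complexity of the unconstrained problem at $\lambda=\lambda_c$?
- What is the smallest degree bound for which uniform sampling is intractable? We do not claim that 15 is optimal.
- Is balanced sampling intractable when $k=2$, $0<\epsilon<\infty$ and $\lambda\le\lambda_c$? This is the only balanced case on triangulations left open by Theorems 2.17 and 2.21.
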